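# A short proof of the strong law of large numbers for adaptive and interacting MCMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fort, Moulines and Priouret [*Ann. Statist.* **39** (2011) 3262–3289] established a strong law of large numbers for adaptive Markov chain Monte Carlo in which both the ergodicity constants and the invariant distributions depend on the parameter. We give a short proof that needs no perturbation bound for the invariant distributions and uses a weaker adaptation condition. The theorem allows any moment exponent $\alpha>1$, but the martingale theorem used in its original proof requires $\alpha\le2$. An elementary pathwise inequality covers every $\alpha>1$. The method also gives a direct proof of the convergence of interacting tempering.

*Key words:* adaptive Monte Carlo, law of large numbers, Poisson equation, interacting tempering.

## 1. Introduction

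An adaptive Markov chain Monte Carlo (MCMC) sampler draws $X_{n+1}$ from a kernel $P_{\theta_n}(X_n,\cdot)$ whose parameter is computed from the past. In the adaptive Metropolis algorithm [Haario, Saksman and Tamminen (2001)], $\theta_n$ is an empirical mean and covariance. In interacting tempering, a variant of the equi-energy sampler of Kou, Zhou and Wong (2006), it is the empirical measure of an auxiliary process. The sequence $\{X_n\}$ is then not Markov, and the convergence of its averages requires a separate argument.

Andrieu and Moulines (2006) obtained a strong law of large numbers (SLLN) by means of the Poisson equation. Saksman and Vihola (2010) allowed the ergodicity constants to deteriorate with time. Fort, Moulines and Priouret (2011), hereafter FMP, also let the invariant distribution $\pi_\theta$ depend on $\theta$. Their general SLLN, Theorem 2.7, is the subject of this paper. The simplest account of the method that we know is that of Laitinen and Vihola (2024). Its detailed proofs concern bounded functions and uniformly ergodic kernels with a common invariant distribution.

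The proof in FMP rests on a perturbation lemma, proved in a supplement, which bounds $\pi_\theta-\pi_{\theta'}$ and then uses this bound to compare solutions of the Poisson equation. The average is split into four terms, one of which is split into three more. We keep the Poisson equation and make two changes.

First, we normalize its solutions to vanish at one fixed state, instead of centering them under $\pi_\theta$. Two solutions are then related by a one-line identity in which no invariant distribution appears. The perturbation lemma disappears, and only two terms remain. For $\alpha\le2$, the range reached by the original argument, the martingale SLLN then ends the proof.

Second, we compare the main term with the sum of the absolute values of its summands. This is possible for every $\alpha>1$, by an elementary inequality and Doob's maximal inequality, and it gives the theorem in its full stated range.

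Several ingredients have earlier sources. Normalization at a reference state is customary in average-cost dynamic programming. Perturbation identities for the Poisson equation go back to Schweitzer (1968); see also Glynn and Meyn (1996). Carè et al. (2019) study its Lipschitz continuity using norms modulo constants. The function in Lemma 4.1 is a perturbed test function in the sense of Kushner (1984), and we use it in the style of the pathwise inequalities of Acciaio et al. (2013). Passing from a submartingale bound to a strong law is an idea of Chow (1960). We have not found Proposition 2.2(i) in the literature.

Section 2 states the results. Section 3 treats interacting tempering, the main application in FMP. Sections 4 and 5 contain the proofs. The proof of the main theorem is entirely in Section 4.

### Notation

Let $(\mathsf X,\mathcal X)$ be a measurable space and $V:\mathsf X\to[1,\infty)$ a measurable function. Put $\|h\|_V=\sup|h|/V$, and let $\mathcal L_V$ be the Banach space of measurable functions for which this norm is finite. For a signed measure $\nu$, put $\|\nu\|_V=\sup\{|\nu(h)|:\|h\|_V\le1\}$. We write $r_+=r\vee0$. The symbols $o$ and $O$ are understood along almost every path.

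## 2. Main results

Let $\{P_\theta,\theta\in\Theta\}$ be Markov kernels on $\mathsf X$, jointly measurable in $(\theta,x)$. Let $\{(X_n,\theta_n),n\ge0\}$ be adapted to a filtration $\{\mathcal F_n\}$, with
$$\mathbb E[h(X_{n+1})\mid\mathcal F_n]=P_{\theta_n}h(X_n)\tag{1}$$
for bounded measurable $h$. Set
$$D_V(\theta,\theta')=\sup_x\frac{\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_V}{V(x)}.$$

### 2.1. The strong law

We keep the labels that the assumptions have in FMP.

**A3.** Each $P_\theta$ has an invariant probability $\pi_\theta$ with $\pi_\theta(V)<\infty$, and there are $C_\theta<\infty$ and $\rho_\theta\in(0,1)$ such that
$$\|P_\theta^j(x,\cdot)-\pi_\theta\|_V\le C_\theta\rho_\theta^jV(x),\qquad j\ge0,\ x\in\mathsf X.$$
Put $L_\theta=C_\theta\vee(1-\rho_\theta)^{-1}\ge1$.

**A4.** $\sum_{k\ge1}k^{-1}L_{\theta_k}^2L_{\theta_{k-1}}^2D_V(\theta_k,\theta_{k-1})V(X_k)<\infty$ a.s.

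**A5.** (a) $\limsup_n\pi_{\theta_n}(V)<\infty$ a.s.

(b) For some $\alpha>1$, $\sum_{k\ge0}(k+1)^{-\alpha}L_{\theta_k}^{2\alpha}P_{\theta_k}V^\alpha(X_k)<\infty$ a.s.

These conditions are implied by those of FMP. There, A3 is a drift and minorization condition. The displayed bound is its classical consequence and is what defines $L_\theta$, so it is already part of the statement of their theorem. Their A4 has the larger factor $(L_{\theta_k}\vee L_{\theta_{k-1}})^6$, and A5 is the same.

**Theorem 2.1.** *Assume A3, A4 and A5. Let $F:\mathsf X\times\Theta\to\mathbb R$ be measurable, write $F_\theta=F(\cdot,\theta)$, and suppose that*

*(i) $B:=\sup_\theta\|F_\theta\|_V<\infty$;*

*(ii) $\sum_{k\ge1}k^{-1}L_{\theta_{k-1}}^2\|F_{\theta_k}-F_{\theta_{k-1}}\|_VV(X_k)<\infty$ a.s.*

*Then*
$$\frac1n\sum_{k=0}^{n-1}\{F(X_k,\theta_k)-\pi_{\theta_k}(F_{\theta_k})\}\longrightarrow0\quad\text{a.s.}\tag{2}$$
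*In particular, if $\lim_n\pi_{\theta_n}(F_{\theta_n})$ exists a.s., then $n^{-1}\sum_{k=0}^{n-1}F(X_k,\theta_k)$ converges a.s. to the same limit. When $\alpha\le2$, assumption A5(a) can be omitted.*

The sentence following (2) is Theorem 2.7 of FMP. The proof is in Section 4.1.

### 2.2. The probabilistic ingredient

The only limit theorem needed is the following one, which does not involve Markov kernels.

**Proposition 2.2.** *Let $\alpha>1$, and let $\{u_k,k\ge1\}$ be a real adapted sequence with*
$$\sum_{k\ge1}k^{-\alpha}\,\mathbb E[|u_k|^\alpha\mid\mathcal F_{k-1}]<\infty\quad\text{a.s.}\tag{3}$$
*Put $w_k=\mathbb E[u_{k+1}\mid\mathcal F_k]$ and $y_k=u_k-w_k$. Then:*

*(i) $\sum_{k=1}^ny_k=o\big(n+\sum_{k=1}^n|y_k|\big)$ a.s.;*

*(ii) if $\alpha\le2$, then $\sum_{k=1}^ny_k=o(n)$ a.s.*

The proof is in Section 4.2. Part (ii) is essentially the martingale SLLN, and it is false for $\alpha>2$. Indeed, independent symmetric variables $u_k=\pm\sqrt k$ then satisfy (3), while $n^{-1}\sum_{k\le n}u_k$ has a nondegenerate Gaussian limit in law. This is why the martingale step in FMP requires $\alpha\le2$. The next example shows that one cannot simply lower the exponent in A5(b).

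**Example.** Take $\mathsf X=[1,\infty)$, $V(x)=x$, and, for $\theta\ge2$,
$$P_\theta(x,\cdot)=\pi_\theta=\theta^{-1}\delta_\theta+(1-\theta^{-1})\delta_1.$$
Let $\theta_0=\theta_1=2$, and $\theta_k=2^j/j$ for $2^j\le k<2^{j+1}$, $j\ge1$. Since $\pi_\theta(V)\le2$, A5(a) holds, and A3 holds with $L_\theta=3$. Moreover, $\mathbb EV(X_k)\le2$ for $k\ge1$, and $D_V(\theta_k,\theta_{k-1})$ is at most $4$ and vanishes unless $k$ is a power of $2$. Hence A4 holds, also in its original form. The series in A5(b) behaves like $\sum_jj^{1-\alpha}$, which converges only for $\alpha>2$.

## 3. Convergence of interacting tempering

Let $\mathsf X$ be Polish and let $\pi$ be a probability density on it; we use the same letter for the distribution. Fix $T>1$, $\upsilon\in(0,1)$ and a Markov kernel $P$. Put $\beta=1-1/T$ and $q(x,y)=1\wedge\{\pi^\beta(y)/\pi^\beta(x)\}$. For a probability $\theta$ on $\mathsf X$, define
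$$P_\theta h(x)=(1-\upsilon)Ph(x)+\upsilon h(x)+\upsilon\int q(x,y)\{h(y)-h(x)\}\,\theta(dy).\tag{4}$$
The sampler obeys (1) with $\theta_n=(n+1)^{-1}\sum_{k=0}^n\delta_{Y_k}$, where $\{Y_k\}$ is an adapted auxiliary process. This process targets the probability $\theta_\star\propto\pi^{1/T}$. The following conditions are among those of FMP, Section 3.

**I1.** The density $\pi$ is positive, continuous and bounded.

**I2.** The kernel $P$ maps bounded continuous functions to continuous functions (it is Feller), and $\pi P=\pi$. For some $\tau\in(0,1/T)$, $\lambda\in(0,1)$ and $b<\infty$, the function $W=(\pi/\sup\pi)^{-\tau}$ satisfies $PW\le\lambda W+b$. For $0<p<\sup\pi$, the set $\{\pi\ge p\}$ is 1-small: on it, $P(x,\cdot)$ dominates a fixed nonzero measure.

**I3.** We have $\theta_\star(W)<\infty$ and $\sup_n\mathbb EW(Y_n)<\infty$. For each continuous $h\in\mathcal L_W$, $\theta_n(h)\to\theta_\star(h)$ a.s.

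**Theorem 3.1** (FMP, Theorems 3.4 and 3.5). *Assume I1–I3 and $\mathbb EW(X_0)<\infty$. Then:*

*(i) $n^{-1}\sum_{k=0}^{n-1}f(X_k)\to\pi(f)$ a.s., if $f$ is continuous and lies in $\mathcal L_{W^a}$ for some $a\in(0,1)$, or if $f$ is the indicator of a Borel set with $\pi$-null boundary;*

*(ii) $\mathbb Ef(X_n)\to\pi(f)$ for every bounded continuous $f$.*

FMP deduce this from their general theorems after proving that $\pi_{\theta_n}$ converges weakly, which takes their Theorem 2.11 and several auxiliary results. The proof in Section 5 uses Proposition 2.2 and the single kernel $P_{\theta_\star}$, so $\pi_{\theta_n}$ never appears. The comparison with the limiting kernel follows Atchadé and Wang (2015), who obtain a rate for the marginals under stronger hypotheses by chaining. Here monotonicity takes the place of chaining.

## 4. Proofs of Section 2

### 4.1. Proof of Theorem 2.1

Fix $x_0\in\mathsf X$ and put $\kappa=1+V(x_0)$. For $h\in\mathcal L_V$, define
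$$G_\theta h=\sum_{j\ge0}\{P_\theta^jh-P_\theta^jh(x_0)\}.$$
By A3, $P_\theta$ is bounded on $\mathcal L_V$ and the $j$th term has norm at most $\kappa C_\theta\rho_\theta^j\|h\|_V$. Summing and telescoping give
$$\|G_\theta h\|_V\le\kappa L_\theta^2\|h\|_V,\qquad (I-P_\theta)G_\theta h=h-\pi_\theta(h),\qquad G_\theta(I-P_\theta)h=h-h(x_0).\tag{5}$$
Also, $G_\theta$ annihilates constants, and $G_\theta F_\theta(x)$ is jointly measurable in $(\theta,x)$.

Write the index $k$ in place of $\theta_k$, and let $g_k=G_kF_k$, so that $g_k(x_0)=0$. By (5),
$$(I-P_{k-1})g_k=F_k-\pi_k(F_k)+(P_k-P_{k-1})g_k.$$
Applying $G_{k-1}$ and subtracting $g_{k-1}=G_{k-1}F_{k-1}$, we obtain
$$g_k-g_{k-1}=G_{k-1}\{F_k-F_{k-1}+(P_k-P_{k-1})g_k\}.\tag{6}$$

For $k\ge1$, set $u_k=g_{k-1}(X_k)$ and $e_k=(g_k-g_{k-1})(X_k)$. By (1) and (5),
$$\mathbb E[|u_{k+1}|^\alpha\mid\mathcal F_k]\le(\kappa B)^\alpha L_k^{2\alpha}P_kV^\alpha(X_k),$$
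so A5(b) gives (3). In the notation of Proposition 2.2, $w_k=P_kg_k(X_k)$, and hence
$$F_k(X_k)-\pi_k(F_k)=g_k(X_k)-P_kg_k(X_k)=y_k+e_k.\tag{7}$$
By (5) and (6),
$$|e_k|\le\kappa L_{k-1}^2\big\{\|F_k-F_{k-1}\|_V+\kappa BL_k^2D_V(\theta_k,\theta_{k-1})\big\}V(X_k).$$
Thus A4 and (ii) give $\sum_k|e_k|/k<\infty$, and Kronecker's lemma gives $\sum_{k=1}^n|e_k|=o(n)$. If $\alpha\le2$, then (2) follows from (7) and Proposition 2.2(ii), without using A5(a).

For arbitrary $\alpha>1$, put $T_n=\sum_{k=1}^nV(X_k)\ge n$. By (7), $|y_k|\le B\{V(X_k)+\pi_k(V)\}+|e_k|$, so A5(a) gives $\sum_{k=1}^n|y_k|=O(T_n)$. Proposition 2.2(i) therefore yields
$$\sum_{k=1}^n\{F_k(X_k)-\pi_k(F_k)\}=o(T_n).\tag{8}$$
The choice $F_\theta=V$ also satisfies (i) and (ii). For this choice, (8) reads $T_n=\sum_{k=1}^n\pi_k(V)+o(T_n)$, so $T_n=O(n)$ by A5(a). Inserting this in (8) proves (2). The statement about the limit follows by Cesàro averaging. ∎

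### 4.2. Proof of Proposition 2.2

We begin with an inequality between real numbers. Let
$$\Phi(r,w)=r_+^\alpha+\alpha r_+^{\alpha-1}w.$$
This function is affine in $w$, so it behaves well under conditional expectation. The lemma says that a small negative drift in $r$ absorbs the second-order error when $r$ is large.

**Lemma 4.1.** *Let $\alpha>1$ and $\varepsilon\in(0,1)$. There is a constant $C$ such that, for all real $r,u,w$, with $r'=r+(u-w)-\varepsilon|u-w|$ and $m=|u|+|w|$,*
$$\Phi(r',w)\le\Phi(r,u)+Cm^\alpha,\qquad (r')_+^\alpha\le2\Phi(r',w)+Cm^\alpha.$$

*Proof.* Put $K=2\alpha/\varepsilon$, and note that $|r'-r|\le2|u-w|\le2m$. If $r\wedge r'\le Km$, then $r_+$ and $(r')_+$ are at most $(K+2)m$. Every term is then bounded in absolute value by a constant times $m^\alpha$, and both inequalities follow.

Otherwise, each point $(s,v)=(1-t)(r,u)+t(r',w)$, $0\le t\le1$, satisfies $s>Km$ and $|v|\le m$. Hence
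$$\begin{aligned}\frac{d}{dt}\Phi(s,v)&=-\alpha\varepsilon s^{\alpha-1}|u-w|+\alpha(\alpha-1)s^{\alpha-2}v\,(r'-r)\\&\le\alpha s^{\alpha-2}|u-w|\{-\varepsilon s+2(\alpha-1)m\}\le0.\end{aligned}$$
This gives the first inequality. The second holds because $\alpha|w|\le r'/2$. ∎

*Proof of Proposition 2.2.* The $k$th partial sum $A_k$ of (3) is $\mathcal F_{k-1}$-measurable. Replacing each $u_k$ by $u_k\mathbf 1\{A_k\le N\}$ changes none of the variables on $\{A_\infty\le N\}$, and these events increase to an event of probability one. We may therefore assume that $\sum_kk^{-\alpha}\mathbb E|u_k|^\alpha<\infty$. By Jensen's inequality, $m_k=|u_k|+|w_k|$ then satisfies
$$\sum_{k\ge1}k^{-\alpha}\,\mathbb Em_k^\alpha<\infty.\tag{9}$$

(i) Fix $\varepsilon\in(0,1)$, and let $R_n=\sum_{k=1}^n(y_k-\varepsilon|y_k|)$, with $R_0=0$. The first inequality of Lemma 4.1 gives
$$\Phi(R_k,w_k)\le\Phi(R_{k-1},w_{k-1})+\alpha(R_{k-1})_+^{\alpha-1}(u_k-w_{k-1})+Cm_k^\alpha.$$
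Summing over $k$ and using the second inequality, we get
$$(R_n)_+^\alpha\le Z_n:=2\alpha\sum_{k=1}^n(R_{k-1})_+^{\alpha-1}(u_k-w_{k-1})+3C\sum_{k=1}^nm_k^\alpha.$$
The first sum is a centered martingale, its terms being integrable by Hölder's inequality. So $\{Z_n\}$ is a nonnegative submartingale, and Doob's maximal inequality gives
$$\mathbb P\Big(\max_{n\le2^j}R_n>\varepsilon2^j\Big)\le3C\varepsilon^{-\alpha}2^{-j\alpha}\sum_{k\le2^j}\mathbb Em_k^\alpha.$$
Since $\sum_{j:2^j\ge k}2^{-j\alpha}\le2k^{-\alpha}$, these probabilities are summable by (9). By the Borel–Cantelli lemma, a.s. $R_n\le2\varepsilon n$ for all large $n$, that is,
$$\sum_{k=1}^ny_k\le2\varepsilon n+\varepsilon\sum_{k=1}^n|y_k|.$$
Apply this also to $\{-u_k\}$, and let $\varepsilon\to0$ along a sequence.

(ii) The martingale SLLN [Chow (1965); Hall and Heyde (1980), Theorem 2.18] states that $\sum_{k\le n}\xi_k=o(n)$ a.s. for martingale differences with $\sum_kk^{-\alpha}\mathbb E|\xi_k|^\alpha<\infty$ and $1\le\alpha\le2$. It applies to $\xi_k=u_k-w_{k-1}$. Now $\sum_{k=1}^ny_k=\sum_{k=1}^n\xi_k+w_0-w_n$, and $w_n=o(n)$ by (9). ∎

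## 5. Proofs of Section 3

Write $P_\star=P_{\theta_\star}$. Theorem 3.1 rests on the following uniform comparison.

**Lemma 5.1.** *Assume I1 and I3. For each continuous $h\in\mathcal L_W$,*
$$\sup_x\frac{|P_{\theta_n}h(x)-P_\star h(x)|}{1+|h(x)|}\longrightarrow0\quad\text{a.s.}$$

*Proof.* For $\varphi\in\{1,h_+,(-h)_+\}$ and $t\in[0,\infty]$, put $\psi_n(t)=\theta_n\big(\varphi\cdot(1\wedge t\pi^\beta)\big)$, and define $\psi_\star$ likewise. These functions are nondecreasing, and $\psi_\star$ is continuous on $[0,\infty]$ by dominated convergence. By I3, a.s. $\psi_n\to\psi_\star$ at every rational $t\ge0$ and at $t=\infty$. Monotonicity makes the convergence uniform. Take $t=\pi^{-\beta}(x)$ and use (4). ∎

We also use Harris's theorem [Hairer and Mattingly (2011), Theorem 1.2], in the following form. Suppose that a kernel $Q$ satisfies $QV\le\gamma V+c$ with $\gamma\in(0,1)$ and $c<\infty$, and that $\{V\le R\}$ is 1-small for some $R>2c/(1-\gamma)$. Then $Q$ has a unique invariant probability $\nu$, with $\nu(V)<\infty$, and $\|Q^jh-\nu(h)\|_V\le C\rho^j\|h\|_V$ for some $C<\infty$ and $\rho<1$.

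*Proof of Theorem 3.1.* With $\lambda'=\upsilon+(1-\upsilon)\lambda<1$, (4) gives
$$P_\theta W\le\lambda'W+b+\theta(W).\tag{10}$$
By I3, it follows that $\sup_n\mathbb EW(X_n)<\infty$. Fix $a\in(0,1)$ and let $V=W^a$. Jensen's inequality turns (10) into a drift inequality for $P_\star$ and $V$. The sublevel sets of $V$ are 1-small for $P_\star$, since $P_\star\ge(1-\upsilon)P$. Moreover $\pi P_\star=\pi$, because $\pi(x)\pi^{1/T}(y)q(x,y)$ is symmetric. Harris's theorem thus gives
$$\|P_\star^jh-\pi(h)\|_V\le C\rho^j\|h\|_V.\tag{11}$$
Finally, $P_\star$ is Feller, by I2 and dominated convergence.

(i) Let $f\in\mathcal L_V$ be continuous. By (11), $g=\sum_{j\ge0}\{P_\star^jf-\pi(f)\}$ belongs to $\mathcal L_V$ and solves $g-P_\star g=f-\pi(f)$.

We check that $g$ is continuous. Since $a<1$, the truncations $(-M)\vee(f\wedge M)$ converge to $f$ in $\mathcal L_W$, on which $P_\star$ is bounded by (10). Convergence in $\mathcal L_W$ or $\mathcal L_V$ is locally uniform. So each $P_\star^jf$ is continuous, and hence so is $g$.

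The sequence $u_k=g(X_k)$ satisfies (3) with $\alpha=1/a$, because $\sup_k\mathbb EW(X_k)<\infty$. We have
$$f(X_k)-\pi(f)=y_k+e_k,\qquad e_k=(P_{\theta_k}-P_\star)g(X_k).$$
By Lemma 5.1, $e_k=o(V(X_k))$, and therefore $y_k=O(V(X_k))$. With $T_n=\sum_{k=1}^nV(X_k)\ge n$, Proposition 2.2(i) gives
$$\sum_{k=1}^n\{f(X_k)-\pi(f)\}=o(T_n).$$
Taking $f=V$ shows that $T_n=O(n)$, which proves the claim for continuous $f$. The indicator of a set with $\pi$-null boundary lies between two bounded continuous functions whose $\pi$-integrals are arbitrarily close, so the claim holds for it as well.

(ii) Let $f$ be bounded and continuous, and put $h_j=P_\star^jf$. For $n\ge N$, (1) gives
$$\mathbb Ef(X_n)-\mathbb Eh_N(X_{n-N})=\sum_{j=0}^{N-1}\mathbb E\big[(P_{\theta_{n-j-1}}-P_\star)h_j(X_{n-j-1})\big].$$
For fixed $N$, the right side tends to zero by Lemma 5.1 and bounded convergence. By (11),
$$\limsup_n|\mathbb Ef(X_n)-\pi(f)|\le C\rho^N\|f\|_V\sup_k\mathbb EV(X_k).$$
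Let $N\to\infty$. ∎
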